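\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\newcommand{\Prob}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{The leading term and the order of the error\\ in the Lindeberg theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the leading term of the error of the normal approximation for sums of arbitrary independent random variables with finite variances. It consists of a smooth term and one periodic sawtooth term. No lattice, smoothness or higher moment condition is imposed. The remainder in the uniform norm is at most a constant times the power $5/4$ of Rozovskii's fraction, and this exponent is optimal. We also prove a two-sided estimate: the Kolmogorov distance has the order of a truncated moment functional plus the weighted discrepancy of the sum modulo a lattice. For comparable summands with bounded fourth moments this holds up to an additive term $n^{-1}\ln^8n$; the classical estimates without Cram\'er's condition have $n^{-1/2}$ in its place. The main tool is a structure theorem for level sets of subadditive functions.
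\end{abstract}

\section{Introduction}

Consider independent random variables (r.v.'s) $X_1,\dots,X_n$ with
$$
\E X_j=0,\qquad \sigma_j^2=\E X_j^2,\qquad \sum_{j=1}^n\sigma_j^2=1 .
$$
Write $\Phi$ and $\varphi$ for the standard normal distribution function and density, and $\|\cdot\|$ for the supremum norm on $\R$. Put
$$
S=\sum_jX_j,\qquad F(x)=\Prob(S\le x),\qquad \Delta=\|F-\Phi\|,\qquad \mu=\max_j\sigma_j^2,
$$
$$
L(z)=\sum_j\E[X_j^2;|X_j|>z],\qquad M=\sum_j\E[X_j^3;|X_j|\le1],\qquad \ell=\sum_j\E\min(X_j^2,X_j^4).
$$
The letters $C,c$ denote positive absolute constants whose values may change, and $U\asymp V$ means $cV\le U\le CV$. We attach two scales to the Lindeberg function $L$:
$$
\lambda=\inf\{z>0\colon L(z)\le z\},\qquad b=\min\bigl(1,\ \inf\{z>0\colon L(z)\le1/8\}\bigr).
$$
Thus $b$ is the size of a typical summand, and for a triangular array the Lindeberg condition says exactly that $\lambda\to0$.

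Following Osipov~\cite{Os} and Esseen~\cite{Es69}, Rozovskii~\cite{Ro74} proved in 1974 that
\begin{equation}\label{roz}
\Delta\le C\rho,\qquad \rho=|M|+\sup_{0<z\le1}zL(z).
\end{equation}
Gabdullin, Makarenko and Shevtsova~\cite{GMS} refined the inequalities of Esseen and Rozovskii and supplied numerical constants. (Their convention for atoms at the truncation point differs from ours; this affects only constants.) Note that $\rho\le2L_3$, where $L_p=\sum_j\E|X_j|^p$.

Lower bounds were obtained by Rozovskii~\cite{Ro78} and by Hall and Barbour~\cite{HB}. The latter proved
\begin{equation}\label{hb}
\delta\le C\Bigl(\Delta+\sum_j\sigma_j^4\Bigr),\qquad \delta=|M|+\ell .
\end{equation}
There is a wide gap between \eqref{roz} and \eqref{hb}. For $n$ symmetric summands of size about $n^{-1/2}$ one has $\rho\asymp n^{-1/2}$ and $\delta\asymp n^{-1}$. The gap persists for independent identically distributed (i.i.d.) summands with a fixed law. There Ibragimov~\cite{Ib} characterized the rate $O(n^{-1/2})$, and Hall~\cite{Ha} showed that $\Delta+n^{-1/2}$ and $\delta+n^{-1/2}$ have the same order. To replace $n^{-1/2}$ by $n^{-1}$ he needed Cram\'er's condition.

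The reason is arithmetic. Esseen's expansion of 1945~\cite{Es45} has two forms, and the form for lattice laws contains a sawtooth function. In a triangular array the summands may be close to several lattices, to different degrees, and this dichotomy disappears. Chistyakov~\cite{Ch} found an expansion for non-identically distributed summands with finite third moments, and deduced that
$$
\Delta\le\frac{3+\sqrt{10}}{6\sqrt{2\pi}}\,L_3+O\bigl(L_3^{40/39}|\ln L_3|^{7/6}\bigr).
$$
His work is the closest predecessor of Theorem~\ref{T1} below. Dolgopyat and Hafouta~\cite{DH} obtained local expansions of all orders for uniformly bounded integer-valued summands, and showed the role of the distribution of the sum modulo integers. For a fixed i.i.d.\ law, Bobkov~\cite{Bo} related rates between $n^{-1/2}$ and $n^{-1}$ to Diophantine properties of the law.

Here we identify the arithmetic part of the error assuming only finite variances. The smooth part is the leading term used by Hall~\cite{Ha},
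$$
H(x)=\sum_j\Bigl(\E\,\Phi(x-X_j)-\Phi(x)-\tfrac12\sigma_j^2\varphi'(x)\Bigr).
$$
With $\{\cdot\}$ denoting the fractional part, let
$$
\Sigma_h(x)=h\,\E\Bigl(\frac12-\Bigl\{\frac{x-S}h\Bigr\}\Bigr)\quad(h>0),\qquad \Sigma_0=0,\qquad A=\sup_{0<h\le7b}\|\Sigma_h\| .
$$
The function $\Sigma_h$ has period $h$ and depends only on the law of $S$ modulo $h$. If $S$ lies on a lattice of span $h$, it is Esseen's sawtooth. In general $\|\Sigma_h\|$ lies between $h/2$ and $h$ times the discrepancy of $S$ modulo $h$, that is, its largest deviation from the uniform law on arcs.

\begin{theorem}\label{T1}
For all $X_1,\dots,X_n$ as above there is $h\in[0,7b]$ such that
\begin{equation}\label{main}
\|F-\Phi-H-\varphi\,\Sigma_h\|\le C\Bigl(b\sqrt\lambda+\delta^2+\sum_j\sigma_j^4\Bigr).
\end{equation}
\end{theorem}

\begin{corollary}\label{C1}
The right-hand side of \eqref{main} is at most $C\rho\sqrt\lambda\le C\rho^{5/4}$. In particular, it is $o(\rho)$ under the Lindeberg condition.
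\end{corollary}

So one lattice always suffices, and the whole error is known on the scale of the bound~\eqref{roz}. The remainder cannot be improved, even by using other periodic functions or much longer periods.

\begin{theorem}\label{T2}
There are families of symmetric two-point summands with arbitrarily small $\rho$ such that $b\sqrt\lambda\asymp\rho^{5/4}\asymp L_3^{5/4}$ and
$$
\|F-\Phi-H-\varphi\,\Psi\|\ge c\,b\sqrt\lambda
$$
for every function $\Psi$ having a period in $(0,\sqrt b\,]$.
\end{theorem}

The size of $\Delta$ can be followed far below the scale $\rho^{5/4}$. Put $\varkappa=\mu+b^2\ln^8(2/b)$.

\begin{theorem}\label{T3}
For every $\theta>0$ there is $C_\theta$, depending only on $\theta$, such that for all $X_1,\dots,X_n$
$$
\Bigl|\Delta-\frac A{\sqrt{2\pi}}\Bigr|\le\theta A+C_\theta(\delta+\varkappa).
$$
\end{theorem}

Since $\sum_j\sigma_j^4\le\mu$, Theorem~\ref{T3} and \eqref{hb} give the following two-sided estimate.

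\begin{corollary}\label{C2}
With absolute constants, $\ \Delta+\varkappa\asymp\delta+A+\varkappa$. For arrays with $\delta+\varkappa=o(A)$ one has $\Delta\sim A/\sqrt{2\pi}$.
\end{corollary}

\begin{remark}
If $\E X_j^4=O(n^{-2})$ uniformly in $j$, then $\varkappa=O(n^{-1}\ln^8n)$. An additive term of order $n^{-1}$ is unavoidable, because i.i.d.\ normal summands have $\Delta=0$ and $\delta\asymp n^{-1}$. We do not know whether the logarithm can be removed, and we do not evaluate the absolute constants.
\end{remark}

The proofs use characteristic functions (ch.f.'s). Section~\ref{S2} shows that the frequencies at which the ch.f.\ of $S$ can be large lie near one arithmetic progression. The use of sumsets of level sets goes back to Hal\'asz~\cite{Hal}, and the result is related to the inverse theorems for concentration functions of Arak (see~\cite{AZ}) and of Nguyen and Vu~\cite{NV}. Section~\ref{S3} estimates the ch.f.\ near the origin and near that progression. Theorems~\ref{T1} and~\ref{T3} are proved in Section~\ref{S4}. Section~\ref{S5} compares the fractions, gives explicit bounds for $A$, and proves Corollary~\ref{C1} and Theorem~\ref{T2}.

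\section{A structure theorem for subadditive functions}\label{S2}

Fix $0<B\le T$. A continuous even function $N\colon\R\to[0,\infty)$ is called a \emph{gauge} if
$$
N(s+t)\le N(s)+N(t),\quad N(t)\le|t|\quad(s,t\in\R),\qquad N(t)\ge|t|/2\quad(|t|\le B).
$$
Put $\cP(r)=\{t\in[-T,T]\colon N(t)\le r\}$. Let $m(r)$ be the largest number of points of $\cP(r)$ with mutual distances greater than $B$. Clearly $1\le m(r)\le3T/B$.

\begin{theorem}\label{T4}
There is an absolute constant $c_0>0$ with the following property. Let $r>0$, $\cP=\cP(r)$, $m=m(r)$, and suppose that $\cP\not\subset[-B,B]$ and $rT\le c_0mB^2$. Then there is $\tau\in[B,T]$ such that $D=108\,rT/(\tau m)$ satisfies $r\le D<B$, and:

{\rm(i)} every point of $\cP$ is within $D$ of $\tau\Z$;

{\rm(ii)} every $k\tau\in[-4T,4T]$, $k\in\Z$, is within $D$ of a sum of at most $D/r$ points of $\cP$, and hence $N(k\tau)\le2D$;

{\rm(iii)} $m(4ir)\ge\frac19\min(im,\,T/\tau)$ for all integers $1\le i\le B/(32r)$.
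\end{theorem}

\begin{proof}
The hypothesis gives $r\le3c_0B$. Let $T_0=\max\cP>B$, and let $\cP_i$ be the image of the $i$-fold sumset of $\cP$ in the circle $\R/T_0\Z$. These sets are symmetric and increase with $i$. We first note that
\begin{equation}\label{gap}
t\in\cP_i,\quad t'\in\cP_{i'},\quad \dist(t,t')\le B\quad\Longrightarrow\quad\dist(t,t')\le4(i+i')r .
\end{equation}
Indeed, the representative of $t-t'$ of least modulus is a sum of $i+i'$ points of $\cP$ and at most $i+i'$ terms $\pm T_0$. Its gauge is therefore at most $2(i+i')r$.

Put $i_0=\lfloor B/(16r)\rfloor$. By \eqref{gap}, being at distance at most $B$ is an equivalence relation on $\cP_{i_0}$. Let $\nu_i$ be the number of classes meeting $\cP_i$. Then $\nu_i\le T_0/B$. Also $\nu_1\ge m/3$, since two equivalent points of $\cP\subset[-T_0,T_0]$ that are more than $B$ apart on the line are at least $T_0-8r$ apart.

Suppose that $\nu_1<\dots<\nu_i$ and $i<i_0$. Put $t_0=0$. For $l=3,6,\dots\le i$ choose $t_l\in\cP_l$ in a class not meeting $\cP_{l-1}$. Each set $t_l+\cP_1$ meets $\nu_1$ classes. No class meets two of these sets: if it met those with indices $l'<l$, then $t_l$ would be equivalent to a point of $\cP_{l'+2}\subset\cP_{l-1}$. Hence
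\begin{equation}\label{growth}
\nu_{i+1}\ge(\lfloor i/3\rfloor+1)\nu_1\ge im/9 .
\end{equation}
This forces $i\le9T/(Bm)\le i_0/4$ if $c_0$ is small. So there is a least index $p\le i_0/4$ with $\nu_{p+1}=\nu_p=:\nu$, and $\nu\ge pm/9$. By induction, every class of $\cP_{i_0}$ meets $\cP_p$.

Put $\tau=T_0/\nu\in[B,T]$ and choose representatives $u_1,\dots,u_\nu\in\cP_p$ of the classes. Let $t\in\cP_p$. The points $u_l+t$ lie in different classes, so by \eqref{gap} they are within $12pr$ of a permutation of the $u_l$. Summing over $l$ shows that $\nu t$ is congruent modulo $T_0$ to a number of modulus at most $12\nu pr$. Thus $t$ is within $12pr$ of $\tau\Z$. Both $p$ and $T/T_0$ are at most $9T/(\tau m)$. This gives (i) and $D\ge r$, while $D\le108c_0B<B$.

Since $24pr\le B$, different $u_l$ are close to different multiples of $\tau$ on the circle. So all $\nu$ multiples occur. Consequently each $k\tau\in[-4T,4T]$ is within $12pr$ of a sum of $p$ points of $\cP$ and at most $p+5T/T_0$ terms $\pm T_0$. This proves (ii).

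For (iii), each class meeting $\cP_{i+1}$ has a representative in $[0,T_0)$ of gauge at most $2(i+1)r$. Translate these representatives by $lT_0$, where $0\le l<\min(i,\lfloor T/T_0\rfloor)$. The resulting points lie in $\cP(4ir)$ and are more than $B$ apart. It remains to use $\nu_{i+1}\ge m/3$ and the bound $\nu_{i+1}\ge\min(im/9,\nu)$ given by \eqref{growth}.
\end{proof}

\section{Bounds for characteristic functions}\label{S3}

In this section $b<1$, so that $L(b)\le1/8$, and $B=1/b$. Let $f_j$ and $f$ be the ch.f.'s of $X_j$ and $S$. The letters $h$ and $\tau$ are always related by $h\tau=2\pi$.

A \emph{selection} $\cG$ is a family of Borel sets $\cG_j$ such that, for each $j$, either $\cG_j$ is empty or $g_j=\Prob(X_j\in\cG_j)\ge1/2$. Put $p_j=1-g_j$. With $X_j'$ an independent copy of $X_j$, define $N_\cG\ge0$ by
$$
N_\cG^2(t)=\sum_j\E\bigl[1-\cos t(X_j-X_j');\ X_j,X_j'\in\cG_j\bigr].
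$$
When all $\cG_j=\R$ we write $N$. Then
$$
N^2=\sum_j(1-|f_j|^2),\qquad N_\cG\le N,\qquad |f|\le e^{-N^2/2}.
$$
We shall construct selections by successively cutting pieces off the sets $\cG_j=\R$. A set whose probability falls below $1/2$ is replaced by the empty set. Thus $\sum_jp_j$ is at most twice the total probability cut off.

\subsection{Low frequencies and smoothing}

The Fourier--Stieltjes transform of $\Phi+H$ is
$$
\tilde f(t)=e^{-t^2/2}(1+\chi(t)),\qquad \chi(t)=\sum_j\bigl(f_j(t)-1+\sigma_j^2t^2/2\bigr).
$$
Taylor's formula gives $|\chi(t)|\le C\delta(t^2+t^4)$. Hence $H$, $H'$ and $H''$ are bounded by $C\delta\le C$.

\begin{lemma}\label{L1}
{\rm(a)} If $b^2\sum_jp_j\le1/16$, then $N_\cG$ is a gauge, and $\int_Ie^{-N_\cG^2/8}dt\le C$ for every interval $I$ of length at most $B$.

{\rm(b)} $\displaystyle\int_{|t|\le B}\frac{|f-\tilde f|}{|t|}\,dt+\int_{|t|\ge B/4}\frac{|\tilde f|}{|t|}\,dt\le C\Bigl(\delta^2+\sum_j\sigma_j^4+b^2\Bigr)$.
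\end{lemma}

\begin{proof}
(a) The number $\sqrt2N_\cG(t)$ is an $L^2$-norm of $e^{it(x-x')}-1$. This gives subadditivity and $N_\cG(t)\le|t|$. As in the inequality for quadratic tails in~\cite{GMS}, we use $\sigma_j^2\Prob(|X_j|>b)\le\E[X_j^2;|X_j|>b]$ to get
$$
\sum_j\E\bigl[(X_j-X_j')^2;\ X_j,X_j'\in\cG_j\cap[-b,b]\bigr]\ge2-4L(b)-8b^2\sum_jp_j\ge1 .
$$
Since $1-\cos u\ge u^2/3$ for $|u|\le2$, we have $N_\cG^2(t)\ge t^2/3$ for $|t|\le B$. If $t_0$ minimizes $N_\cG$ on the closure of $I$, then $|t-t_0|/2\le N_\cG(t-t_0)\le2N_\cG(t)$ on $I$. The integral bound follows.

(b) Both $|f_j|$ and $|e^{f_j-1}|$ are at most $\exp(-(1-|f_j|^2)/2)$, and $|f_j-e^{f_j-1}|\le C\sigma_j^4t^4$. Replacing the factors one at a time gives
$$
|f-e^{\chi-t^2/2}|\le Ct^4e^{-N^2/2}\sum_j\sigma_j^4,\qquad |e^{\chi-t^2/2}|\le e^{-N^2/2}.
$$
Now use $|e^\chi-1-\chi|\le|\chi|^2\max(1,|e^\chi|)$ and part (a). The second integral is at most $Cb^2$.
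\end{proof}

Fix a symmetric probability density $\mathcal K$ with finite first absolute moment whose ch.f.\ $\hat{\mathcal K}$ vanishes outside $[-1/3,1/3]$. For $T>0$ put
$$
G^T(x)=\int G(x-z/T)\mathcal K(z)\,dz,\qquad\omega(t)=\frac{\hat{\mathcal K}(t/T)}{-it},\qquad Q(T)=\frac1T\int_{-T}^Te^{-N^2/4}dt .
$$
Then $|\omega(t)|\le1/|t|$ and $|\omega'(t)|\le C/t^2$. Fourier inversion and the Fourier series of the sawtooth give
\begin{equation}\label{inv}
(F-\Phi-H)^T(x)=\frac1{2\pi}\int\omega\,(f-\tilde f)\,e^{-itx}dt,\qquad
\Sigma_h^T(x)=\sum_{k\ne0}\omega(k\tau)f(k\tau)e^{-ik\tau x}.
\end{equation}
The next lemma collects standard smoothing and concentration inequalities of Esseen's type.

\begin{lemma}\label{L2}
{\rm(a)} If $G$ is bounded and $G(x)+x$ is nondecreasing, then $\|G\|\le(1+\theta)\|G^T\|+C_\theta/T$ for all $\theta>0$.

{\rm(b)} If $T\ge1$ and $h\le1$, then $\|F-F^T\|+\|\Sigma_h-\Sigma_h^T\|\le CQ(T)$.
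\end{lemma}

\begin{proof}
(a) For $a>0$ we have
$$
G^T(x+a/T)\ge G(x)-2a/T-2\|G\|\int_{|z|>a}\mathcal K(z)\,dz,
$$
and a symmetric upper bound for $G^T(x-a/T)$. Take $a$ large.

(b) Take an integrable $\psi\ge\mathbf 1_{[-1,1]}$ of Fej\'er type whose Fourier transform is supported in $[-1/2,1/2]$. Apply Fourier inversion and Poisson summation to $\psi(T(S-x))$ to obtain
$$
\Prob\bigl(|S-x|\le\tfrac1T\bigr)\le\frac CT\int_{-T}^T|f|\,dt,\qquad
h\sum_{l\in\Z}\Prob\bigl(|S-x-lh|\le\tfrac1T\bigr)\le\frac CT\sum_{|k\tau|\le T/2}|f(k\tau)| .
$$
By subadditivity, $|f(k\tau)|\le Ce^{-N^2(k\tau+s)/4}$ for $|s|\le1/2$. So both bounds are at most $CQ(T)$, and so is $1/T$. Hence $F$ and $\Sigma_h$ oscillate by at most $CQ(T)$ on intervals of length $1/T$. The claim follows because $\mathcal K$ has a first moment.
\end{proof}

Part (a) applies to $F-\Phi$ and to $\Sigma_h$. It contains the Erd\H{o}s--Tur\'an inequality, valid for any r.v.\ $S$ and any $T>0$:
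\begin{equation}\label{ET}
\|\Sigma_h\|\le\frac CT+C\sum_{0<k\tau\le T}\frac{|f(k\tau)|}{k\tau}.
\end{equation}

\subsection{Frequencies near a progression}

\begin{lemma}\label{L3}
Let $\tau\le T$ and $N_\cG(k\tau)\le2D$ for $|k\tau|\le T$. Then there are numbers $a_j$ such that $d_j(x)=\dist(x-a_j,h\Z)$ satisfies
$$
\sum_j\E\bigl[\min(1,T^2d_j^2(X_j));\ X_j\in\cG_j\bigr]\le CD^2 .
$$
\end{lemma}

\begin{proof}
The average of $1-\cos k\tau z$ over $1\le k\le T/\tau$ is at least $c\min(1,T^2\dist^2(z,h\Z))$. Apply this with $z=X_j-X_j'$. For each nonempty $\cG_j$, let $a_j$ be a value of $X_j'$ in $\cG_j$ at which the conditional expectation does not exceed its average, and use $g_j\ge1/2$.
\end{proof}

To \emph{trim $\cG$ along $\tau$} is to cut off the sets $\{d_j>1/(100T)\}$. The total probability cut off is at most $CD^2$.

Let $K\ge1$ and $y>0$. We call $\cG$ \emph{adapted} to $(\tau,T,K,y)$ if, for some numbers $a_j$,
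$$
\cG_j\subset[-y,y]\cap\{d_j\le1/(100T)\},\qquad\sum_jp_j\le K,\qquad T^2\sum_j\E[d_j^2(X_j);X_j\in\cG_j]\le K,
$$
and both $K/T^2$ and
$$
\eta=Ky^2+L(y)
$$
are smaller than a suitable absolute constant. In the rest of this section $\cG$ is adapted.

Put $Y_j=X_j$ if $X_j\notin\cG_j$, and $Y_j=\E[X_j\mid X_j\in\cG_j]$ otherwise. These r.v.'s are independent and centered. Their sum $Y$ satisfies
\begin{equation}\label{Y}
\E Y^2\le2\sum_j\E[X_j^2;X_j\notin\cG_j]\le2\eta .
\end{equation}
For nonempty $\cG_j$ let $V_j=X_j-Y_j$, \emph{considered under the conditional law given $X_j\in\cG_j$}. Sums involving $V_j$ run over these $j$ only. We have
$$
\E V_j=0,\qquad|V_j|\le2y,\qquad\E V_j^2\le y^2,\qquad\sum_jg_j\E V_j^2=1-\E Y^2 .
$$
A small change of the span makes the deviations from the lattice uncorrelated with the sum.

\begin{lemma}\label{L4}
After multiplying $\tau$ by a factor $1+O(\sqrt K/T)$, one can find functions $R_j$ of $V_j$ such that each $V_j-R_j$ lies in a fixed coset of $h\Z$ and
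$$
\E R_j=0,\qquad|R_j|\le\frac1{8T},\qquad\sum_jg_j\E V_jR_j=0,\qquad w^2:=\sum_jg_j\E R_j^2\le\frac{CK}{T^2}.
$$
\end{lemma}

\begin{proof}
Let $R_j^0$ be the signed distance of $X_j$ from $a_j+h\Z$, centered under the conditional law. Put
$$
\gamma=\sum_jg_j\E V_jR_j^0\Big/\sum_jg_j\E V_j^2 .
$$
By the Cauchy--Schwarz inequality, $|\gamma|\le C\sqrt K/T$. Take $R_j=(R_j^0-\gamma V_j)/(1-\gamma)$ and replace $h$ by $h/(1-\gamma)$. Then $V_j-R_j=(V_j-R_j^0)/(1-\gamma)$ lies in a coset of the new lattice. The bound on $|R_j|$ holds because $|R_j^0|\le1/(50T)$ and $|\gamma V_j|\le C\sqrt\eta/T$. The remaining claims are immediate.
\end{proof}

From now on $\tau$ has this adjusted value. Put $s_0=1/(16y)$ and define the random function
$$
\phi(s,u)=\prod_{j\colon X_j\in\cG_j}\alpha_j(s,u),\qquad\alpha_j(s,u)=\E e^{isV_j+iuR_j}.
$$

\begin{lemma}\label{L5}
Let $u\in\tau\Z$, $|u|\le T$, and put $e(s,u)=\bigl|f(u+s)-\E[e^{isY}\phi(s,0)e^{iuS}]\bigr|$. For all $s$,
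\begin{gather}
\E|\phi(s,u)|^2\le e^{-N_\cG^2(u+s)},\label{5a}\\
e(s,u)\le C\sqrt{|u|w}\,\bigl(e^{-N_\cG^2(u+s)/4}+e^{-N_\cG^2(s)/4}\bigr).\label{5b}
\end{gather}
For $|s|\le s_0$,
\begin{gather}
N_\cG^2(u+s)\ge c(s^2+u^2w^2),\label{5c}\\
e(s,u)\le Cy\,|u|w\,e^{-c(s^2+u^2w^2)},\label{5d}\\
\E\bigl|e^{isY}\phi(s,0)-e^{-s^2/2}(1+isY)\bigr|\le C(\eta+y)e^{-cs^2}.\label{5e}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma~\ref{L4}, $|\alpha_j(s,u)|=|\E e^{i(u+s)V_j}|$. Therefore
$$
N_\cG^2(u+s)=\sum_jg_j^2(1-|\alpha_j|^2),\qquad\E|\phi|^2=\prod_j\bigl(1-g_j(1-|\alpha_j|^2)\bigr),
$$
and \eqref{5a} follows.

Condition on the set $\{j\colon X_j\notin\cG_j\}$ and on the corresponding values $X_j$. The conditional mean of $e^{i(u+s)S}$ is $z\,e^{isY}\phi(s,u)$, where $|z|=1$ and $z$ does not depend on $s$. Using this also at $s=0$, we obtain
$$
e(s,u)\le\E|\phi(s,u)-\phi(s,0)\phi(0,u)| .
$$
The difference on the right is a covariance, so its modulus is at most $2|u|w$. It is also at most $|\phi(s,u)|+|\phi(s,0)|$. The geometric mean of these bounds, together with \eqref{5a}, gives \eqref{5b}.

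Let $|s|\le s_0$ and $\zeta_j=sV_j+uR_j$, so that $|\zeta_j|\le1/4$. Then $1-|\alpha_j|^2\ge\frac23\E\zeta_j^2$, and
$$
\sum_jg_j\E\zeta_j^2=(1-\E Y^2)s^2+u^2w^2 .
$$
This proves \eqref{5c}. Since $V_j$ and $R_j$ are centered, differentiation gives
$$
\partial_s\partial_u\ln\alpha_j
=-\frac{\E V_jR_je^{i\zeta_j}}{\alpha_j}+\frac{\E V_je^{i\zeta_j}\,\E R_je^{i\zeta_j}}{\alpha_j^2}
=-\E V_jR_j+O\Bigl(y\sqrt{\E R_j^2\,\E\zeta_j^2}\Bigr).
$$
Integrating and summing over $j$, we get
$$
\Bigl|\ln\frac{\phi(s,u)}{\phi(s,0)\phi(0,u)}\Bigr|\le|su|\,\Bigl|\sum_{j\colon X_j\in\cG_j}\E V_jR_j\Bigr|+Cy\,|su|w\,(|s|+|u|w).
$$
The random sum has mean zero and variance at most $y^2w^2$. Now \eqref{5d} follows from the inequality $|e^a-e^{a'}|\le|a-a'|\max(|e^a|,|e^{a'}|)$, the Cauchy--Schwarz inequality, \eqref{5a} and \eqref{5c}.

Finally, $\ln\phi(s,0)=-vs^2/2+O(y|s|^3)$, where $v=\sum_{j\colon X_j\in\cG_j}\E V_j^2$. The r.v.\ $v$ has mean $1-\E Y^2$ and variance at most $Ky^4\le\eta^2$. The same argument gives $\E|\phi(s,0)-e^{-s^2/2}|\le C(\eta+y)e^{-cs^2}$. Since $\E|e^{isY}-1-isY|\le s^2\eta$, we obtain \eqref{5e}.
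\end{proof}

For Theorem~\ref{T3} we need an estimate whose main error is proportional to $|f(u)|$. As in~\cite{DH}, the few small factors are treated separately.

\begin{lemma}\label{L6}
Let $u\in\tau\Z$, $|u|\le T$, $r\ge1$ and $N(u)+|u|w+|s|\le r$. If $r^3\sqrt\eta+r^4(\delta+\mu)$ is smaller than a suitable absolute constant, then
$$
\bigl|e^{s^2/2}f(u+s)-f(u)\bigr|\le C\bigl(r^3\sqrt\eta\,|f(u)|+r^3\sqrt\mu+r^4(\delta+\mu)\bigr).
$$
\end{lemma}

\begin{proof}
At most $2r^2$ indices have $|f_j(u)|<1/2$. The product of these factors changes by at most $2r^3\sqrt\mu$ when $u$ is replaced by $u+s$.

Let $\sum'$ denote summation over the other indices. For these put $Z_j=e^{iuX_j}/f_j(u)-1$. Then $\E Z_j=0$, $\sum'\E|Z_j|^2\le4r^2$, and
$$
\frac{f_j(u+s)}{f_j(u)}=f_j(s)+\beta_j,\qquad\beta_j=\E(e^{isX_j}-1)Z_j,\qquad{\sum}'|\beta_j|^2\le4r^4\mu .
$$
Consequently
$$
{\sum}'\ln\frac{f_j(u+s)}{f_j(u)}=-\frac{s^2}2+{\sum}'\beta_j+O\bigl(r^4(\delta+\mu)\bigr).
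$$
It remains to show that $|\sum'\beta_j|\le Cr^3\sqrt\eta$. We have
$$
|e^{isX_j}-1-is(X_j-Y_j)|\le|sY_j|+s^2y|X_j-Y_j| .
$$
By the Cauchy--Schwarz inequality, \eqref{Y} and $y\le\sqrt\eta$, it is therefore enough to prove that
$$
\Bigl|{\sum}'\E(X_j-Y_j)Z_j\Bigr|\le Cr^2\sqrt\eta .
$$
On the event $X_j\in\cG_j$ we have $Z_j+1=z_je^{iuR_j}$ with a constant $z_j$, $|z_j|\le2$. The equality $\E Z_j=0$ gives $z_j=1+O(p_j+u^2\E R_j^2)$. Hence
$$
\E(X_j-Y_j)Z_j=g_jz_j\,\E V_je^{iuR_j}=iu\,g_j\E V_jR_j+O\Bigl(yp_j|u|\sqrt{\E R_j^2}+yu^2\E R_j^2\Bigr).
$$
The error terms sum to at most $Cy(r\sqrt K+r^2)\le Cr^2\sqrt\eta$. By Lemma~\ref{L4}, the main terms sum to zero over all $j$. The omitted ones number at most $2r^2$, so they contribute at most $Cyr|u|w\le Cr^2y$.
\end{proof}

\section{Proofs of the main theorems}\label{S4}

\subsection{The expansion: proof of Theorem~\ref{T1}}

We have $\ell=\int_0^12zL(z)\,dz\ge2\lambda^3/3$. So if $\lambda$ is bounded away from zero, the theorem holds with $h=0$. Assume that $\lambda$ is smaller than a suitable absolute constant. Then $b\le\lambda$. Put
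$$
\eps=b\sqrt\lambda,\qquad r=4\sqrt{\ln(1/\lambda)},\qquad y=\lambda .
$$
Note that $Q(1/\eps)>\eps$. Fix any $T\ge1/\eps$ with $Q(T)\ge\eps$. In Steps 1--4 we find $h\in[0,7b]$, depending on $T$, such that
\begin{equation}\label{goal}
\|F^T-\Phi-H-\varphi\,\Sigma_h^T\|\le C\Bigl(\eps+\delta^2+\sum_j\sigma_j^4\Bigr).
\end{equation}

\emph{Step 1. Counting the frequencies.} Let $q$ be the least positive integer such that either $q^2\ge r$, or $N(t_1)\le q$ for some $t_1\in[B,q^2B]$. Then $q^2\le4r$. We claim that, for the gauge $N$,
\begin{equation}\label{count}
m(r)\ge c\,r\eps T/q^2 .
\end{equation}
Divide $[-T,T]$ into intervals of lengths between $B/2$ and $B$. At most $Cm(i)$ of them meet $\cP(i)$. Lemma~\ref{L1}(a) therefore gives
$$
\eps T\le TQ(T)\le C\sum_{i\ge1}m(i)e^{-(i-1)^2/8}.
$$
Hence $m(r_0)\ge c\,\eps Te^{r_0^2/16}$ for some integer $r_0\ge1$. As $m(r_0)\le3bT$, we have $r_0\le r$. This proves \eqref{count} if $q^2\ge r$ or $r_0>r/4$.

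Otherwise apply Theorem~\ref{T4} at the level $r'=\max(q,r_0)\le r/4$. Its hypotheses hold, since $t_1\in\cP(r')\setminus[-B,B]$ and
$$
r'T/m(r')\le Cr/\eps\le Cr\sqrt\lambda\,B^2 .
$$
Part (i) gives $\tau\le2t_1\le2q^2B$. Part (iii) with $i=\lfloor r/(4r')\rfloor$ then gives
$$
m(r)\ge c\min\bigl(r\,\eps T\,r_0/r',\ bT/q^2\bigr).
$$
Since $r_0/r'\ge1/q$ and $b\ge r\eps$, this proves \eqref{count}.

\emph{Step 2. Choosing the lattice.} Trimming decreases the gauge and may create new frequencies at which it is small. We therefore iterate the construction.

Start with the selection $\cG^0$ obtained by cutting off $\{|x|>y\}$. The probability cut off is at most $L(y)/y^2\le1/\lambda$. For a selection $\cG$ put $\cP_\cG=\{|t|\le T\colon N_\cG(t)\le r\}$. This set grows when the selection shrinks, so \eqref{count} holds for every $N_\cG$.

If $\cP_{\cG^0}\subset[-B,B]$, then $\cP_{\cG^0}\subset[-2r,2r]$. Hence $m(r)=1$ and $T\le C/\eps$. In this case take $\cG=\cG^0$, $h=0$, $\tau=\infty$.

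Otherwise, given $\cG^{i-1}$, apply Theorem~\ref{T4} to its gauge at the level $r$. By \eqref{count} we obtain $\tau_i\in[B,C/\eps]$ and
$$
D_i\le\frac{Cq^2}{\tau_i\eps}\le D_*:=\frac{Cq^2}{\sqrt\lambda}.
$$
If $i\ge2$ and $\tau_i>\frac23\tau_{i-1}$, stop. If not, trim $\cG^{i-1}$ along $\tau_i$ to obtain $\cG^i$.

The process ends because $\tau_i\ge B$. Summing a geometric series shows that the total probability cut off never exceeds $CD_*^2$. Moreover,
$$
bD_*\le\lambda D_*\le Cr\sqrt\lambda
$$
is small. So Lemma~\ref{L1}(a) and Theorem~\ref{T4} apply at every stage.

Let $\cG$ be the last selection and $\tau$ the frequency along which it was trimmed. Let $\tilde\tau>\frac23\tau$ be the frequency that Theorem~\ref{T4} produced from $\cG$. We show that the two progressions essentially coincide.

By part (ii) of that theorem, each $k\tau\in[-2T,2T]$ is within $D_*$ of a sum of at most $D_*/r$ points of $\cP_\cG$. Order the terms so that all partial sums lie in $[-3T,3T]$; to do this, add a term of sign opposite to the current sum whenever one is left. Every partial sum has gauge $N_\cG$ at most $D_*$.

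Suppose that a partial sum is within $6D_*$ of $\tilde\tau\Z$. By (i), the next one is within $7D_*\le B$ of some $l\tilde\tau$. By (ii), $N_\cG(l\tilde\tau)\le2D_*$. The gauge inequalities then reduce the distance to at most $6D_*$ again. It follows that
$$
\dist(k\tau,\tilde\tau\Z)\le7D_*\qquad(|k\tau|\le2T).
$$
For $k=1$ the nearby multiple must be $\tilde\tau$ itself, since $B\le\tau<\frac32\tilde\tau$. Induction on $k$ gives $|k\tau-k\tilde\tau|\le7D_*$ for $|k\tau|\le2T$. Hence $\cP_\cG$ lies within $8D_*$ of $\tau\Z$.

The selection $\cG$ is adapted to $(\tau,T,K,y)$ with $K=CD_*^2$, and
\begin{equation}\label{eta}
\eta\le Cq^4\lambda\le\sqrt\lambda .
\end{equation}
Adjust $\tau$ by Lemma~\ref{L4}. Then $h\le7b$, and $\cP_\cG$ lies within $CD_*\le s_0$ of $\tau\Z$.

In both cases $\min(\tau,T)\le C/\eps$. Also $s_0\le B/16$ and $e^{-r^2/8}=\lambda^2$. For $u\in\tau\Z$ (only $u=0$ if $\tau=\infty$), Lemma~\ref{L1}(a) gives
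\begin{equation}\label{far}
\int_{s_0<|s|\le\tau/2,\ |u+s|\le T}e^{-N_\cG^2(u+s)/4}\,ds\le Cb\lambda^2\min(\tau,T).
\end{equation}

\emph{Step 3. Fourier inversion.} Smoothing changes $\Phi+H$ by at most $C/T\le C\eps$. In \eqref{inv}, the contribution of $f$ on $B/4\le|t|\le\tau/2$ is at most $Cb^2\lambda^2/\eps\le C\eps$, by \eqref{far}. Together with Lemma~\ref{L1}(b), this shows that, up to the error allowed in \eqref{goal}, $F^T-\Phi-H$ equals
$$
\Omega(x)=\frac1{2\pi}\sum_{u\in\tau\Z\setminus\{0\}}\int_{-\tau/2}^{\tau/2}\omega(u+s)f(u+s)e^{-i(u+s)x}ds .
$$
If $\tau/2>T/3$, then $\Omega=\Sigma_h^T=0$ and \eqref{goal} is proved. Otherwise every interval $[u-\tau/2,u+\tau/2]$ that meets the support of $\omega$ lies in $[-T,T]$. Only such $u$ are considered below.

We make three replacements in $\Omega$. First, replace $\omega(u+s)$ by $\omega(u)$. By \eqref{5c} and \eqref{far}, the error is at most
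$$
C\sum_u\frac1{u^2}\int_{-\tau/2}^{\tau/2}|s\,f(u+s)|\,ds\le\frac C{\tau^2}(1+b\lambda^2\tau^2)\le C\eps .
$$
Second, replace $f(u+s)$ by $\E[e^{isY}\phi(s,0)e^{iuS}]$. By \eqref{5d}, \eqref{5b} and \eqref{far}, the error is at most
$$
C\sum_{0<|u|\le T}\Bigl(yw\,e^{-cu^2w^2}+b\lambda^2\tau\sqrt{w/|u|}\Bigr)\le C\bigl(yh+b\lambda^2\sqrt{Tw}\bigr)\le C\eps,
$$
since $Tw\le C\sqrt K\le1/\lambda$. This bound is uniform in $T$. What remains is
$$
\frac1{2\pi}\int_{-\tau/2}^{\tau/2}e^{-isx}\,\E\bigl[e^{isY}\phi(s,0)\Psi(x-S)\bigr]ds,\qquad\Psi(z)=\sum_{u}\omega(u)e^{-iuz}.
$$
The function $\Psi$ is a smoothed sawtooth. Thus $|\Psi|\le h/2$ and $\E\Psi(x-S)=\Sigma_h^T(x)$.

Third, discard $|s|>s_0$ using \eqref{5a} and \eqref{far}, and apply \eqref{5e} for $|s|\le s_0$. The error is at most $C(b\lambda^2+h\eta+hy)\le C\eps$. We conclude that
$$
|\Omega(x)-\varphi(x)\Sigma_h^T(x)|\le C\eps+C\,|\E\,Y\Psi(x-S)| .
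$$

\emph{Step 4. The last term.} Let $I$ be a uniformly distributed subset of $\{1,\dots,n\}$, independent of the summands. Let $\Sigma_{h,I}$ be the function $\Sigma_h$ of the sum $\sum_{j\notin I}X_j$. Conditioning on $I$ and on $(X_j)_{j\in I}$, and using \eqref{Y}, we get
$$
|\E\,Y\Psi(x-S)|=2\Bigl|\E\sum_{j\in I}Y_j\,\Psi(x-S)\Bigr|\le C\sqrt\eta\;\E\|\Sigma_{h,I}\| .
$$
We claim that $\E\|\Sigma_{h,I}\|\le Cb/q^2$. For $q=1$ this is trivial. For $q\ge2$, the definition of $q$ and the gauge property give $N(t)\ge q-1$ on $[B/2,(q-1)^2B]$. Moreover,
$$
\E\prod_{j\notin I}|f_j|=\prod_j\frac{1+|f_j|}2\le e^{-N^2/4}.
$$
Inequality \eqref{ET}, with $(q-1)^2B$ in place of $T$, yields
$$
\E\|\Sigma_{h,I}\|\le Cb\bigl(q^{-2}+q^2e^{-(q-1)^2/4}\bigr)\le Cb/q^2 .
$$
Since $\sqrt\eta\le Cq^2\sqrt\lambda$ by \eqref{eta}, we have proved \eqref{goal}.

\emph{Step 5. Removing the smoothing.} If $Q(T)=\eps$ for some $T\ge1/\eps$, use this $T$ and Lemma~\ref{L2}(b). If not, then $Q(T)>\eps$ for all $T\ge1/\eps$ by continuity. Let $T\to\infty$ along a sequence on which $h=h(T)$ converges, say to $h_\infty$. Then $F^T\to F$ and $\Sigma_{h(T)}^T\to\Sigma_{h_\infty}$ locally in $L^1$. So the bound in \eqref{main} holds almost everywhere, and hence everywhere by right continuity.\qed

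\subsection{The two-sided estimate: proof of Theorem~\ref{T3}}

We may assume that $b$ is smaller than a constant depending on $\theta$, since otherwise $\varkappa$ is bounded below. Now put $\eps=\delta+\varkappa$. If $\eps>b$, then $A\le7b/2\le C\eps$. Also $\Delta\le C\eps$, by Lemma~\ref{L2}(a) with $T=B$ and Lemma~\ref{L1}(b). So let $\eps\le b$, and put
$$
T=1/\eps,\qquad r=\sqrt{8\ln(1/b)} .
$$
Then $B\le T\le CB^2/r^{16}$. Let $\cP=\cP(r)$ and $m=m(r)$ for the gauge $N$. On $[-T,T]\setminus\cP$ we have $|f|\le b^4$.

If $\cP\subset[-B,B]$, then $\cP\subset[-2r,2r]$ and we take $h=0$. In that case there are no resonant points below, and $\Pi=0$.

Otherwise Theorem~\ref{T4} gives $\tau$ and $D\le CrbT/m$. Put $y=(\ell/D^2)^{1/4}\le1$, so that
$$
\sum_j\Prob(|X_j|>y)\le\ell/y^4=D^2,\qquad L(y)\le\ell/y^2=D\sqrt\ell .
$$
Trim the full selection along $\tau$ and cut off $\{|x|>y\}$. The result is adapted to $(\tau,T,K,y)$ with $K=CD^2$. Indeed, $D/T$ is small, and $\eps\ge2b\sqrt\ell\,\ln^4(2/b)$ gives
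\begin{equation}\label{meta}
m\eta\le CmD\sqrt\ell\le Crb\sqrt\ell/\eps\le Cr^{-7}.
\end{equation}
Adjust $\tau$ by Lemma~\ref{L4}. Then $h\le7b$, and $\cP$ lies within $CD\le s_0$ of $\tau\Z$. By \eqref{5c}, the set $\cP\cap[-T/3,T/3]$ in fact lies within $C_1r$ of $\tau\Z$, with an absolute constant $C_1\ge1$.

Call $u\in\tau\Z\setminus\{0\}$ \emph{resonant} if the window $[u-C_1r,u+C_1r]$ meets $\cP\cap[-T/3,T/3]$. Two points of $\cP$ are either within $4r$ of each other or more than $B$ apart. So there are at most $m$ resonant points. Each satisfies $N(u)+|u|w\le Cr$, by subadditivity and \eqref{5c}.

Put $\Pi=\varphi\,\Sigma_h^T$. Its Fourier transform is
$$
\hat\Pi(t)=\sum_{u\in\tau\Z\setminus\{0\}}\omega(u)f(u)e^{-(t-u)^2/2}.
$$
Let $\mathcal E(t)=\omega(t)f(t)\mathbf 1(|t|\ge B/4)-\hat\Pi(t)$. Outside the resonant windows, $|\mathcal E(t)|\le Cb^4$ for $|t|\le T$, and $|\mathcal E(t)|\le Ce^{-t^2/8}$ for $|t|>T$. In a resonant window, Lemma~\ref{L6} and the bound on $\omega'$ give
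$$
|\mathcal E(u+s)|\le\frac{Ce^{-s^2/2}}{|u|}\bigl(r^3\sqrt\eta\,|f(u)|+r^3\sqrt\mu+r^4b\bigr)+Cb^4 .
$$
By the Cauchy--Schwarz inequality and Parseval's identity for $\Sigma_h$,
$$
\sum_{u\text{ resonant}}\frac{|f(u)|}{|u|}\le\sqrt m\,\|\Sigma_h\|\le\sqrt m\,A .
$$
Also $\sum_{0<|u|\le T}1/|u|\le Cbr^2$.

Let $0<h'\le7b$ and $\tau'=2\pi/h'$. Each window contains at most one point of $\tau'\Z$. Using \eqref{meta} and $br^5\sqrt\mu\le\mu+b^2r^{10}\le C\eps$, we obtain
$$
\int|\mathcal E(t)|\,dt+\sum_{l\in\Z}|\mathcal E(l\tau')|\le C\xi,\qquad\xi:=r^{-1/2}A+\eps .
$$
By \eqref{inv}, Lemma~\ref{L1}(b) and Poisson summation,
$$
\|(F-\Phi)^T-\Pi\|\le C\xi,\qquad
\Bigl\|\Sigma_{h'}^T-h'\sum_{l\in\Z}\Pi(\cdot+lh')\Bigr\|\le C\xi .
$$
Periodicity of $\Sigma_h^T$ gives
$$
\varphi(h/2)\,\|\Sigma_h^T\|\le\|\Pi\|\le A/\sqrt{2\pi}.
$$
Furthermore, $h'\sum_l\varphi(x+lh')\le1+Cb$. Therefore
$$
\|(F-\Phi)^T\|\le\frac A{\sqrt{2\pi}}+C\xi,\qquad\|\Sigma_{h'}^T\|\le(1+Cb)\sqrt{2\pi}\,\Delta+C\xi .
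$$
Apply Lemma~\ref{L2}(a) to both left-hand sides, with a small multiple of $\min(\theta,1)$ in place of $\theta$, and take the supremum over $h'$. Since $b$ and $r^{-1/2}$ may be assumed as small as we wish in terms of $\theta$, the theorem follows.\qed

\section{Comparison of the fractions. Lower bound for the remainder}\label{S5}

\begin{theorem}\label{T5}
{\rm(i)} We have
$$
\delta\le2\rho,\qquad A\le\tfrac72b\le28\rho,\qquad\lambda^2\le\rho\le3\lambda,\qquad\sum_j\sigma_j^4\le12\rho\sqrt\lambda .
$$

{\rm(ii)} With both suprema taken over $t\ge2\pi/(7b)$,
$$
\sup_t\frac1t\prod_j|f_j(t)|\ \le\ A\ \le\ C\sup_t\frac1t\exp\Bigl(-\frac1{20}\sum_j\bigl(1-|f_j(t)|^2\bigr)\Bigr).
$$
\end{theorem}

Part (i) implies Corollary~\ref{C1}. It also shows that $\delta+A\le30\rho$.

\begin{proof}
(i) The first inequality follows from $\ell=\int_0^12zL(z)\,dz$. We have $\|\Sigma_h\|\le h/2$. Moreover $L(z)>1/8$ for $z<b$, and $L(z)>z$ for $z<\lambda$. These give $b\le8\rho$ and $\lambda^2\le\rho$. From $L(\lambda)\le\lambda$ we get $|M|\le2\lambda$, $\mu\le2\lambda$, and $zL(z)\le\lambda$ for $z\le1$. Finally, $\sigma_j^2\le2\E[X_j^2;|X_j|>z/2]$ whenever $\sigma_j>z$. Hence
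$$
\sum_j\sigma_j^4=\int_0^{\sqrt\mu}2z\sum_{\sigma_j>z}\sigma_j^2\,dz\le\int_0^{\sqrt\mu}4zL(z/2)\,dz\le8\rho\sqrt\mu .
$$

(ii) The lower bound holds because $|f(t)|/t$ is the modulus of a Fourier coefficient of $\Sigma_{2\pi/t}$. For the upper bound we use a spacing argument familiar from the theory of weighted sums (see~\cite{KS}). Denote the supremum on the right by $1/T$, and let $h\le7b$. The points $k\tau\in(0,T]$ with $N^2(k\tau)\le i$ are at least $Te^{-i/20}$. By subadditivity of $N$ they are at least $Te^{-i/5}$ apart. So the sum in \eqref{ET} is at most $2T^{-1}\sum_{i\ge1}e^{-(i-1)/2}e^{i/4}\le C/T$.
\end{proof}

\begin{remark}
For identically distributed summands the two expressions in {\rm(ii)} differ only by a constant factor in the exponent wherever $|f_1|\ge1/2$. For general arrays a discrepancy cannot be avoided. If all summands but one lie on lattices of span $h$, then $S$ modulo $h$ is a shift of the remaining summand, whose law modulo $h$ is arbitrary up to a shift.
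\end{remark}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $k$ be a large even integer and $\zeta\in(0,1/(2k))$ an irrational number. Let $U$ and $W$ be independent sums of $k^4$ and $k$ independent symmetric signs. Put
$$
S=\beta\bigl(U+(k+\zeta)W\bigr),\qquad\beta^{-2}=k^4+k(k+\zeta)^2 .
$$
For these $k^4+k$ summands,
$$
b=\beta\asymp k^{-2},\qquad\lambda\asymp k^{-1},\qquad\rho\asymp L_3\asymp k^{-2}.
$$
Suppose that $\Psi$ has a period $h\le\sqrt b\le1/k$ and that $\|F-\Phi-H-\varphi\Psi\|\le\theta k^{-5/2}$. We show that $\theta$ cannot be small.

Put $G=(F-\Phi-H)/\varphi$. By \eqref{roz}, $|G|\le C\beta$ on $[-2,2]$. Also
\begin{equation}\label{per}
|G(x+lh)-G(x)|\le C\theta k^{-5/2}\qquad(|x|\le1,\ |lh|\le1,\ l\in\Z).
\end{equation}

The atom of $S$ at $0$ has mass $\Prob(U=0)\Prob(W=0)\asymp k^{-5/2}$. If $\theta$ is small, \eqref{per} shows that $h$ and $kh$ are atoms as well. Since $\zeta$ is irrational, the value of $W$ at the atom $kh$ is $k$ times its value at $h$. But $W$ is even and $|W|\le k$. So this value is zero, and $h\in2\beta\Z$.

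For $x\in2\beta\Z$ put
$$
\Gamma(x)=\Prob(x<S\le x+\beta)-\Prob(x-\beta<S<x)=\E\bigl[\sgn W;\ \beta U=x-\beta kW\bigr].
$$
By the local de Moivre--Laplace theorem, $\Prob(\beta U=z)=2\beta\varphi(z)+O(k^{-3})$ uniformly in $z\in2\beta\Z$. Expanding $\varphi(x-\beta kW)$ and using $\E(\beta kW)^2\le1/k$, we find
$$
\Gamma(x)=2\beta^2k\,\E|W|\,x\varphi(x)+O(k^{-3}),\qquad\beta^2k\,\E|W|\asymp k^{-5/2}.
$$
On the other hand, $\Phi+H$ has a bounded second derivative. So for $|x|\le1$,
$$
\Gamma(x)=\varphi(x)\bigl(G(x+\beta)-G(x)-G(x-)+G(x-\beta)\bigr)+O(\beta^2).
$$
Compare $x=0$ with a multiple of $h$ in $[1/2,1]$. By \eqref{per},
$$
c\,k^{-5/2}\le C\theta k^{-5/2}+Ck^{-3}.
$$
Hence $\theta\ge c$ for all large $k$.
\end{proof}

\end{document}
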